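\documentclass[prd,11pt,aps,nofootinbib,tightenlines]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{State-Dependent Quantum Copying: the size of an ancilla that holds only implicit information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this work we ask how large a state-dependent ancilla must be if it is to make universal cloning almost perfect without holding the copy itself. A machine receives $N$ originals of an unknown $d$-level pure state and a $D$-level ancilla that may depend on this state in any way, and it clones with average error $\eps$. We construct ancillas with $D=\eps^{-\alpha+o(1)}$, where $\alpha=\min\{d/(2N),\,(2d-2)/(d+2N-2)\}$, which on their own yield the state with fidelity barely above $1/2$. For $d\le 2N+2$ we prove that this exponent is optimal: every ancilla with a smaller exponent yields the new copies with vanishing error, without the originals. This is a robust form of Jozsa's stronger no-cloning theorem with a sharp threshold. For one original the exponent is $1$, $4/3$ and $3/2$ in dimensions $2$, $3$ and $4$. In higher dimensions we show that it lies between $(d-1)/(d-2)$ and $2-2/d$, so it stays below $2$ however large the system is.
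\end{abstract}

\maketitle

\section{Introduction}

Much of quantum communication and cryptography rests on the fact that unknown states cannot be duplicated. By the no-cloning theorem \cite{WZ,Dieks}, no physical operation achieves
\[
\ket{\psi}\otimes\ket{A}\longrightarrow\ket{\psi}\otimes\ket{\psi}
\]
for all $\ket\psi$ with a fixed ancilla $\ket A$. The best approximations are known \cite{BH,Werner}, and stimulated emission realizes them \cite{SWZ}. Recent work determines the number of originals needed for mixed states \cite{FGSS,JSO}, again with no state-dependent ancilla.

Kadam \cite{Kadam} proposed copying with an \emph{adaptive ancilla} $\ket{A_\psi}$, which is meant to carry only \emph{implicit} information about $\ket\psi$ and no pre-existing copy. In the formal scheme of that paper, however, $\ket{A_\psi}=V\ket\psi$ for a fixed isometry $V$, so that $V^\dagger$ extracts a copy from the ancilla alone. One may ask whether truly implicit information can assist universal cloning. The following is known about state-dependent ancillas.
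\begin{itemize}
\item For a finite set of pairwise nonorthogonal states, an ancilla that enables exact cloning can produce the copy by itself. This is Jozsa's stronger no-cloning theorem \cite{Jozsa}.
\item The conclusion can fail if the set contains orthogonal pairs \cite{Jozsa,AKKI}.
\item For finite sets there are results on probabilistic cloning with such an ancilla \cite{ASKI}, and bounds on approximate cloning \cite{Rastegin}.
\end{itemize}
None of these results covers the set of all states with a small cloning error, and there the situation is different. Let the ancilla be a classical record of an axis that lies within an angle $r$ of a qubit's Bloch vector, with the orientation withheld. On its own the record is no better than a random guess. Yet by measuring the original along the axis one clones with error $\eps=O(r^2)$, and the record needs only $O(1/\eps)$ levels. In dimension $d$, recording a basis to this accuracy takes at least of order $\eps^{-(d-1)}$ levels.

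In this work we show that the axis record has the optimal exponent for one qubit, even among quantum ancillas. For larger systems, or for several originals, quantum ancillas do much better than such records. We find the optimal exponent whenever $d\le2N+2$, where $N$ is the number of originals. This includes photon polarization and the triplet of dipole channels discussed in \cite{Kadam}, for any numbers of originals and copies. For $d>2N+2$ our upper and lower bounds do not meet.

Our proofs build on several earlier ideas. Cancelling a factor $\ip\psi\phi$ between two Gram matrices is Jozsa's method \cite{Jozsa}. Measuring the difference of Gram matrices in a factorization norm is familiar from quantum state conversion \cite{LMRSS}. Lemma 2 below is a form of the regularity estimates for spherical functions in \cite{Lafforgue,LdlS,Dumas}. Our lattice is a complex version of the incidence configurations of Valtr and of Iosevich and Senger \cite{IS}.

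The paper is arranged as follows. Section \ref{sec:formal} defines the model and states the results. Section \ref{sec:real} constructs the ancilla and computes its fidelities. Section \ref{sec:limits} proves the limits, and Section \ref{sec:concl} concludes. Two lemmas are derived in the appendices.

\section{Formal Structure of Ancilla-Assisted Copying}
\label{sec:formal}

\subsection{Model and results}

Fix $d\ge2$, a number $N\ge1$ of originals and a number $k\ge1$ of new copies. Let $d\psi$ be the unitarily invariant probability measure on the pure states of $\mathbb C^d$. If only a subspace is to be cloned, $d$ is the dimension of that subspace. An \emph{ancilla} is any measurable family of density matrices $\sigma_\psi$ on $\mathbb C^D$. A machine is any quantum channel $\mathcal C$, and its workspace is not counted in $D$. The \emph{cloning error} is
\begin{equation}
\eps=1-\int d\psi\,\bra{\psi}^{\otimes(N+k)}\,\mathcal C\big(\proj\psi^{\otimes N}\otimes\sigma_\psi\big)\,\ket{\psi}^{\otimes(N+k)} .
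\end{equation}
The error of the ancilla on its own is
\begin{equation}
\delta=1-\max_{\mathcal R}\int d\psi\,\bra{\psi}^{\otimes k}\,\mathcal R(\sigma_\psi)\,\ket{\psi}^{\otimes k},
\end{equation}
where $\mathcal R$ runs over all channels. The information in the ancilla is implicit when $\eps$ is small and $\delta$ is not. Define
\begin{equation}
\alpha=\begin{cases}\dfrac d{2N},&d\le2N,\\[2mm] \dfrac{2d-2}{d+2N-2},&d>2N,\end{cases}
\qquad\qquad
\beta=\begin{cases}\alpha,&d\le2N+2,\\[1mm] \dfrac{d-1}{d-2},&d>2N+2.\end{cases}
\end{equation}
The letters $c,C$ denote positive constants that may change from line to line. They depend only on $d,N,k$ and on their subscripts.

\medskip\noindent\textbf{Theorem 1.} \emph{For every $\delta_0<1/2$ and $0<\eps_0\le1/3$ there are an ancilla and a machine with}
\begin{equation}
\eps\le\eps_0,\qquad \delta\ge\delta_0,\qquad D\le C_{\delta_0}\,\eps_0^{-\alpha}\,\big(\log(1/\eps_0)\big)^{C}.
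\end{equation}
\emph{For $d\le2N$ the logarithm can be omitted.}

\medskip\noindent\textbf{Theorem 2.} \emph{Let $0<\beta'<\beta$. Every ancilla and every machine satisfy}
\begin{equation}
\delta^{5}\le C_{\beta'}\,D\,\eps^{\beta'} .
\label{eq:main}
\end{equation}
\emph{For $d<2N$ one may take $\beta'=\beta$.}

\medskip
Fix $0<\delta_0<1/2$, and let $D_{\min}(\eps)$ be the least dimension that allows cloning error at most $\eps$ with $\delta\ge\delta_0$. The two theorems give $\eps^{-\beta+o(1)}\le D_{\min}(\eps)\le\eps^{-\alpha+o(1)}$ as $\eps\to0$. In particular,
\begin{equation}
D_{\min}(\eps)=\eps^{-\alpha+o(1)}\qquad\text{for all } d\le2N+2,
\end{equation}
and $D_{\min}(\eps)=\Theta(\eps^{-d/(2N)})$ for $d<2N$.

\subsection{Kernels and their norms}

We identify a kernel $K(x,y)$ on a probability space with its integral operator on $L^2$. We write $\|K\|_q$ for the Schatten norms, $\|K\|$ for the operator norm and $\|K\|_{(D)}$ for the sum of the $D$ largest singular values. The statement $\gamma_2(K)\le a$ means that $K(x,y)=\ip{f_x}{g_y}$ for measurable families in a finite-dimensional Hilbert space, with $\sup_x\|f_x\|\,\sup_y\|g_y\|\le a$. We use three standard facts.
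\begin{itemize}
\item[(F1)] Bounds on $\gamma_2$ add under sums and multiply under pointwise products, by taking direct sums and tensor products. By projecting the vectors, one can place them in a space of dimension $\operatorname{rank}K$.
\item[(F2)] For a finite matrix, $\gamma_2$ is at most the largest Euclidean norm of a row.
\item[(F3)] Pointwise multiplication by a kernel with $\gamma_2\le a$ increases $\|\cdot\|$ and $\|\cdot\|_1$ by a factor at most $a$. The same then holds for $\|\cdot\|_{(D)}$, because $\|K\|_{(D)}=\min\{\|K_1\|_1+D\|K_2\|:K=K_1+K_2\}$ \cite{Bhatia}.
\end{itemize}
Below, all products and powers involving the kernels $z$, $w$, $\zeta$ or indicator functions are pointwise.

\section{A Lattice Ancilla as a Realization of Implicit Information}
\label{sec:real}

We now prove Theorem 1. We take two families of inputs, one near the basis vector $\ket1$ and one near $\ket2$. The ancilla stores the new copies, but for the second family it stores them with $\ket1$ and $\ket2$ exchanged. A further register lets the machine tell the families apart with the help of the originals, although on its own it almost completely hides the family. Rotated versions of this arrangement then cover all inputs.

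\subsection{Construction of the ancilla}

Put $n=d-2$, take an integer $Q\ge1$ and write $\ell=\log(3Q)$. Let $\Lambda_m$ be the set of Gaussian integers whose real and imaginary parts lie in $\{0,\dots,m-1\}$, and let $\mathcal I=\Lambda_{4dQ^2}\times\Lambda_Q^{\,n}$. For $i=(i_0,\mathbf i)$ and $j=(j_0,\mathbf j)$ in $\mathcal I$, set
\begin{equation}
w_{ij}=\tfrac12+i_0-j_0+\mathbf i\cdot\mathbf j ,
\end{equation}
where the dot product is bilinear. By integrality, $|w_{ij}|\ge1/2$. Let $M$ be the matrix with entries $w_{ij}^{-N}$, and let $\Gamma$ be its trace norm divided by $|\mathcal I|$. Appendix \ref{app:lattice} proves the following.

\medskip\noindent\textbf{Lemma 1.} \emph{Every row and column of the matrix $[1/w_{ij}]$ has Euclidean norm at most $\Gamma_0=CQ^n\ell^{1/2}$. Moreover, $\Gamma\ge cQ^n\ell^{-3n/2}$.}

\medskip
Thus $\Gamma_0\le C\ell^{2d}\Gamma$, and (F2) gives $\gamma_2(w^{-m})\le2^m\Gamma_0$ for $m\ge1$. From a singular value decomposition $M=U\Sigma V^\dagger$, define $u_i=\Gamma^{-1/2}\Sigma^{1/2}U^\dagger\ket i$ and $v_j=\Gamma^{-1/2}\Sigma^{1/2}V^\dagger\ket j$. With uniform averages over $\mathcal I$,
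\begin{equation}
\ip{u_i}{v_j}=\frac{w_{ij}^{-N}}{\Gamma},\qquad \E_i\proj{u_i}=\E_j\proj{v_j}=\varrho,\qquad \Tr\varrho=1 .
\label{eq:hide}
\end{equation}
Also $\|u_i\|^2\le\bra iMM^\dagger\ket i^{1/2}/\Gamma\le C\ell^{2d}$, and the same holds for $v_j$.

Next we thicken the lattice into a set of positive volume. Fix $0<\kappa<1$ and put $\tau=c\kappa^2\ell^{-2d}$ with a small constant $c$. Let $\mathcal X\subset\mathbb C^{d-1}$ be the union of the disjoint cells
\[
\{\,i+\xi:\ |\xi_0|\le\tau,\ \|\boldsymbol\xi\|\le\tau/Q\,\},\qquad i\in\mathcal I,
\]
with the uniform probability measure. For $x=i+\xi$ and $y=j+\xi'$ in $\mathcal X$,
\begin{equation}
\tfrac12+x_0-y_0+\mathbf x\cdot\mathbf y=w_{ij}+\zeta(x,y),\qquad
\zeta=\xi_0-\xi_0'+\boldsymbol\xi\cdot\mathbf y+\mathbf i\cdot\boldsymbol\xi' .
\end{equation}
Since $\|\mathbf y\|,\|\mathbf i\|\le CQ$, we have $\gamma_2(\zeta)\le C\tau$. We truncate the binomial series of $(w+\zeta)^{-N}$ after $s$ terms:
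\begin{align}
K&=\sum_{m=0}^{s-1}\binom{-N}{m}\zeta^mw^{-N-m}=:w^{-N}+K',\\
R&=(w+\zeta)^NK=1+\sum_{m=s}^{s+N-1}c_m\,\zeta^mw^{-m}.
\end{align}
Here $|\binom{-N}{m}|\le2^{N+m}$ and $|c_m|\le2^{2N+s}$. Take $s=\lceil C\ell\rceil$ with $C$ large. Then (F1) and the choice of $\tau$ give
\begin{equation}
\gamma_2(K')\le C\tau\Gamma_0\le\kappa^2\Gamma,\qquad \gamma_2(R)\le1+C2^{-s}\Gamma_0\le2 .
\end{equation}
We may therefore write $K'=\Gamma\ip{u'_x}{v'_y}$ and $R=\ip{f_x}{g_y}$, with $\|u'_x\|,\|v'_y\|\le\kappa$, $\|f_x\|\le1$ and $\|g_y\|\le2$. On each cell, both kernels are polynomials in $\xi$ of degree less than $s+N$. Their ranks are thus at most $|\mathcal I|(s+N)^{d-1}$. Hence the unnormalized vectors
\begin{equation}
a_x=u_i\oplus u'_x\oplus\kappa f_x,\qquad b_y=v_j\oplus v'_y\oplus0
\end{equation}
fit into a register of dimension $3|\mathcal I|(s+N)^{d-1}$. They satisfy $\ip{a_x}{b_y}=K(x,y)/\Gamma$.

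Now choose a spacing $0<h\le\kappa/Q$. The two families of inputs are the normalizations $\psi_x,\phi_y$ of
\begin{equation}
\tilde\psi_x=\big(1,\ h^2(\tfrac12+\bar x_0),\ h\bar{\mathbf x}\big),\qquad
\tilde\phi_y=\big(-h^2y_0,\ 1,\ h\mathbf y\big).
\label{eq:inputs}
\end{equation}
They lie within $C\kappa$ of $\ket1$ and $\ket2$ respectively, and $\ip{\tilde\psi_x}{\tilde\phi_y}=h^2(w+\zeta)$. Let $U_{12}$ be the unitary that exchanges $\ket1$ and $\ket2$ and fixes the other basis vectors. To these inputs we attach the ancilla vectors
\begin{equation}
A_x=a_x\otimes\psi_x^{\otimes k},\qquad B_y=b_y\otimes(U_{12}\phi_y)^{\otimes k}.
\end{equation}
Let $S(\psi)\ge0$ be the operator density of this ensemble. That is, for every bounded function $\varphi$ on pure states,
\begin{equation}
\int d\psi\,\varphi(\psi)S(\psi)=\frac1{2Z}\Big(\E_x\,\varphi(\psi_x)\proj{A_x}+\E_y\,\varphi(\phi_y)\proj{B_y}\Big),
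\end{equation}
where $Z\in[1,1+2\kappa^2]$ is chosen so that $\int d\psi\,\Tr S=1$. In the affine chart used in \eqref{eq:inputs}, each family is uniform on a bounded set of volume $c|\mathcal I|h^{2d}\tau^{2d-2}Q^{-2n}$. The density of $d\psi$ in an affine chart is bounded below on bounded sets. Therefore
\begin{equation}
\Tr S(\psi)\le\lambda_0:=C_\kappa\,\ell^{C}\,\frac{Q^{2n}}{|\mathcal I|\,h^{2d}},
\end{equation}
and necessarily $\lambda_0\ge1$.

It remains to cover all inputs. Take $T=\lceil\lambda_0/\kappa^2\rceil$ independent Haar-random unitaries $U_t$, and put $\lambda(\psi)=T^{-1}\sum_t\Tr S(U_t\psi)$. For each $\psi$ this has mean $1$ and variance at most $\lambda_0/T\le\kappa^2$. We may thus fix the $U_t$ so that $\int d\psi\,|\lambda-1|\le\kappa$. Our ancilla is the density matrix
\begin{equation}
\sigma_\psi=\bigg(\frac1{T\max\{1,\lambda(\psi)\}}\bigoplus_{t=1}^TS(U_t\psi)\bigg)\ \oplus\ \max\{0,1-\lambda(\psi)\}\,\proj\psi^{\otimes k}.
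\label{eq:ancilla}
\end{equation}
Its dimension is
\begin{equation}
D\le d^k\big(1+3T|\mathcal I|(s+N)^{d-1}\big)\le C_\kappa\,\ell^C\,h^{-2d}Q^{2n}.
\label{eq:D}
\end{equation}

\subsection{Cloning fidelity with and without the originals}

The machine first measures which block of \eqref{eq:ancilla} is present. In the last block it already has the copies. In block $t$ it applies $U_t$ to each original, runs the following test, and applies $U_t^\dagger$ to each output.

Let $\Pi$ project onto the span of the vectors $\psi_x^{\otimes N}\otimes a_x$. The machine measures $\{\Pi,1-\Pi\}$ on the originals and the first register of the ancilla. On outcome $1-\Pi$ it applies $U_{12}$ to each stored copy. It then discards the first register. For the inputs $\psi_x$ this test makes no error.

For the inputs $\phi_y$, observe that for all $x$
\begin{equation}
\ip{\tilde\psi_x^{\otimes N}\otimes a_x}{\tilde\phi_y^{\otimes N}\otimes b_y}=\frac{h^{2N}}{\Gamma}R(x,y)=\ip{\tilde\psi_x^{\otimes N}\otimes a_x}{\Delta_y},
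\end{equation}
where $\Delta_y=h^{2N}(\kappa\Gamma)^{-1}\ket1^{\otimes N}\otimes(0\oplus0\oplus g_y)$. Hence $\Pi(\tilde\phi_y^{\otimes N}\otimes b_y)=\Pi\Delta_y$. Since $\|\tilde\phi_y\|\ge1$, the vector $\Phi=\phi_y^{\otimes N}\otimes b_y$ satisfies $\|\Pi\Phi\|\le\eta:=2h^{2N}/(\kappa\Gamma)$. For $b_y\ne0$, the weight of the correct output is at least
\begin{equation}
\big\|(\bra{\phi_y}^{\otimes N}\otimes1)(1-\Pi)\Phi\big\|^2\ge\frac{\bra\Phi(1-\Pi)\ket\Phi^2}{\|b_y\|^2}\ge\|b_y\|^2-2\eta^2 .
\end{equation}
So the failure weight is at most $2\eta^2$. The failure weight is a positive linear functional of the ancilla operator, and the factor $1/\max\{1,\lambda\}$ can only reduce it. By unitary invariance of $d\psi$,
\begin{equation}
\eps\le\eta^2\le C_\kappa\,\ell^{C}\,h^{4N}Q^{-2n}.
\label{eq:eps}
\end{equation}

Now let a channel $\mathcal R$ act on the ancilla alone, and consider first the ensemble $S$. Replace $A_x$ by $u_i\otimes\ket1^{\otimes k}$ and $B_y$ by $v_j\otimes\ket1^{\otimes k}$. The mean squared change of these vectors is at most $C\kappa^2$. Replace also the targets $\psi_x^{\otimes k}$ and $\phi_y^{\otimes k}$ by $\ket1^{\otimes k}$ and $\ket2^{\otimes k}$. By the Cauchy--Schwarz inequality, these replacements change the average fidelity by at most $C\kappa$. Afterwards the two families have the same average ancilla state, by \eqref{eq:hide}, and orthogonal targets. Their average fidelity is then at most $1/2$.

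This argument applies to each block $t$ of \eqref{eq:ancilla}, with $\mathcal R$ followed by $U_t^{\otimes k}$. The factor $1/\max\{1,\lambda\}$ can only reduce the fidelity, and the last block has average weight at most $\kappa$. Thus $\delta\ge1/2-C\kappa$, which is at least $\delta_0$ for small $\kappa$.

Finally we choose $h$ and $Q$ in \eqref{eq:D} and \eqref{eq:eps}. For $d\le2N$, take $Q=1$ and $h=c_\kappa\eps_0^{1/(4N)}$. Then $\eps\le\eps_0$ and $D\le C_\kappa\eps_0^{-d/(2N)}$. For $d>2N$, take $h=\kappa/Q$. Then
\begin{equation}
D\le C_\kappa\ell^CQ^{4d-4},\qquad \eps\le C_\kappa\ell^CQ^{-2(d+2N-2)} .
\end{equation}
The least $Q$ for which the second bound is at most $\eps_0$ gives Theorem 1. \hfill$\square$

\section{Limits of cloning with implicit information}
\label{sec:limits}

We now prove Theorem 2. Jozsa's argument divides an identity between Gram matrices by the overlap of two inputs. For us the identity is only approximate, and the overlap can vanish. The next proposition controls the division. Let $x$ be a random label carrying a uniformly distributed pure state $\psi_x$, and put $z(x,y)=\ip{\psi_x}{\psi_y}$.

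\medskip\noindent\textbf{Proposition.} \emph{Suppose that $\gamma_2(K)\le2$ and $\gamma_2(z^NK)\le2\eta$, with $0<\eta\le1/2$. Then for every $D\ge1$ and $0<\beta'<\beta$,}
\begin{equation}
\|K\|_{(D)}\le\begin{cases}C\sqrt{D\,\eta^{d/N}},&d<2N,\\ C\eta\sqrt{D\log(1/\eta)},&d=2N,\\ C_{\beta'}\,\eta\,D^{1/(2\beta')},&d>2N.\end{cases}
\end{equation}

We first deduce Theorem 2 and then prove the proposition.

\subsection{From cloning to Gram kernels}

We make the ancilla pure by enlarging the label. Let $x=(\psi,m)$, with $1\le m\le D$, have probability $d\psi\,\bra m\sigma_\psi\ket m$. Let $a_x$ be the unit vector proportional to $\sqrt{\sigma_\psi}\ket m$. Averaging $\proj{a_x}$ at fixed $\psi$ gives $\sigma_\psi$.

Let $U$ be a Stinespring isometry of the machine, with a finite environment of dimension at least $D$. Projecting its output onto the ideal copies gives
\begin{equation}
U(\psi_x^{\otimes N}\otimes a_x)=\psi_x^{\otimes N}\otimes b_x+e_x,\qquad \|b_x\|\le1,\qquad \E\|e_x\|^2=\eps ,
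\end{equation}
where $b_x$ is $\psi_x^{\otimes k}$ tensored with a vector of the environment. Let $\mathcal G=\{x:\|e_x\|\le\eta\}$. Its complement has probability at most $\eps/\eta^2$. Let $G_a$ and $G_b$ be the kernels $\ip{a_x}{a_y}$ and $\ip{b_x}{b_y}$, set to zero outside $\mathcal G\times\mathcal G$, and put $K=G_a-G_b$. Since $U$ preserves inner products, on $\mathcal G\times\mathcal G$ we have
\begin{equation}
z^NK=\ip{e_x}{U(\psi_y^{\otimes N}\otimes a_y)}+\ip{\psi_x^{\otimes N}\otimes b_x}{e_y}.
\end{equation}
So $K$ satisfies the hypotheses of the proposition.

The operator $G_a$ has rank at most $D$, and $G_b\ge0$. Hence $K$ has at most $D$ positive eigenvalues, and its positive part obeys $\Tr K_+\le\|K\|_{(D)}$. The Powers--St\o rmer inequality $\|\sqrt{G_a}-\sqrt{G_b}\|_2^2\le\|K\|_1$ \cite{PS} gives
\begin{equation}
\mathcal F:=\big\|\sqrt{G_a}\sqrt{G_b}\big\|_1\ge\tfrac12\big(\Tr G_a+\Tr G_b-\|K\|_1\big)=\Tr G_a-\Tr K_+ .
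\end{equation}
By polar decomposition, $\mathcal F$ is also the trace norm of $\E[1_{\mathcal G}\ket{a_x}\bra{b_x}]$. There is therefore an isometry $U'$ on the ancilla alone with $\E[1_{\mathcal G}\bra{b_x}U'\ket{a_x}]=\mathcal F$. Apply $U'$ and discard the environment. This prepares $\psi^{\otimes k}$ with average fidelity at least $\E|\bra{b_x}U'\ket{a_x}|^2\ge\mathcal F^2$. Consequently
\begin{equation}
\delta\le2(1-\mathcal F)\le\frac{2\eps}{\eta^2}+2\|K\|_{(D)} .
\end{equation}

If $\eps=0$, letting $\eta\to0$ gives $\delta=0$. If $\delta<16\eps$, then \eqref{eq:main} is immediate. Otherwise take $\eta^2=4\eps/\delta$, so that $\delta\le4\|K\|_{(D)}$. The proposition then gives $\delta^{2+\beta'}\le C_{\beta'}D\eps^{\beta'}$ for $d\le2N$, with $\beta'=\beta$ allowed when $d<2N$. For $d>2N$ it gives $\delta^{3\beta'}\le C_{\beta'}D\eps^{\beta'}$. Since $\beta\le3/2$ and $\delta\le1$, Theorem 2 follows.

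\subsection{A constraint from unitary symmetry}

For independent uniform states $\psi,\phi$, the overlap $u=|\ip\psi\phi|^2$ has density $(d-1)(1-u)^{d-2}$. This density is bounded above, and it is bounded below on $[0,1/4]$. Put
\begin{equation}
p=\min\{d-2,\,2N\}.
\end{equation}
Appendix \ref{app:group} derives the following lemma. Bounds on functions of $u$ are meant almost everywhere.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $F,G$ be square-integrable functions from pure states to a finite-dimensional Hilbert space, and let $\nu(u)=\E[\langle F(\psi),G(\phi)\rangle\,|\,u]$. There is a polynomial $q$ of degree less than $p/2$, with $q=0$ if $p=0$, such that on $[0,1]$}
\begin{equation}
|\nu(u)-q(u)|\le C\,u^{p/2}\,\|F\|_{L^2}\|G\|_{L^2}.
\end{equation}

The lemma applies to the squared modulus of a kernel $\ip{f_x}{g_y}$. One takes for $F$ and $G$ the conditional averages of $\proj{f_x}$ and $\proj{g_y}$ at a fixed state, with the Hilbert--Schmidt inner product.

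Let $\mu(u)=\E[|K|^2\,|\,u]$, so that $\mu\le4$. Applied to $z^NK$, the lemma gives $|u^N\mu-q|\le C\eta^2u^{p/2}$. Since $N\ge p/2$, it follows that $q(u)=O(u^{p/2})$ as $u\to0$. The degree of $q$ is less than $p/2$, so $q=0$. Thus
\begin{equation}
\mu(u)\le C\eta^2u^{p/2-N}.
\label{eq:mu}
\end{equation}

Suppose that $d\le2N$, so that $p=d-2$, and put $u_*=\eta^{2/N}$. Applied to $K$ itself, the lemma gives a polynomial $q_1$ with $|\mu-q_1|\le Cu^{p/2}$. By \eqref{eq:mu}, $|q_1|\le Cu_*^{p/2}$ on $[u_*/2,u_*]$. As $q_1$ has bounded degree, such a bound holds on all of $[0,u_*]$. Hence $\mu\le Cu_*^{p/2}$ on that interval, and
\begin{equation}
\|K\|_2^2\le C\int_0^1\mu\,du\le Cu_*^{d/2}+C\eta^2\int_{u_*}^1u^{d/2-N-1}\,du .
\end{equation}
This is at most $C\eta^{d/N}$ for $d<2N$, and at most $C\eta^2\log(1/\eta)$ for $d=2N$. Since $\|K\|_{(D)}\le\sqrt D\,\|K\|_2$, the first two cases of the proposition follow.

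\subsection{Induction on scales for $d>2N$}

When $d>2N$, the Hilbert--Schmidt bound gives only the exponent $1$. We do better by treating each size of the overlap separately, with its own operator weight.

Divide $K$ by $2\eta$, so that $R=z^NK=\ip{f_x}{g_y}$ with $\|f_x\|,\|g_y\|\le1$. We now have $p>2N-2$, so integrating \eqref{eq:mu} gives
\begin{equation}
\E\big[|R|^2\,1_{|z|\le t}\big]\le Ct^{p+2},\qquad \E\big[|K|^2\,1_{|z|\le t}\big]\le Ct^{p+2-2N}.
\label{eq:near}
\end{equation}
Put $\omega=2d+2N-4-p$, and note that $\beta=(2d-2)/\omega$. Fix $L\ge2$ and let $r_j=L^{-j}$. Let $J\ge1$ be the least integer with $r_J^{-(2d-2)}\ge D$.

\medskip\noindent\emph{Step 1: cells.} We use the distance $\min_\theta\|\psi-e^{\mathrm i\theta}\phi\|$. For $0\le j\le J$, choose a maximal $r_j$-separated set of states, called the centres of level $j$. Assign each label to a nearest centre of level $J$, and each centre of level $j$ to a nearest centre of level $j-1$. This gives nested partitions of the labels into cells. A centre of level $j$ is within $r_{j-1}$ of its parent, and each $\psi_x$ is within $2r_j$ of its centre of level $j$.

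Write $z_{II'}$ for the inner product of the centres of two cells $I,I'$. Let $z_j(x,y)$ be the inner product of the level-$j$ centres of $x$ and $y$, with their phases aligned to $\psi_x$ and $\psi_y$. Then $\gamma_2(z-z_j)\le4r_j$. On $I\times I'$, the kernel $z_j$ equals $z_{II'}$ times a phase depending on $x$ and a phase depending on $y$.

\medskip\noindent\emph{Step 2: weights.} For a cell $I$, let $f_I$ be the operator that sends a vector $v$ to the function $1_I(x)\ip{f_x}{v}$ in $L^2$. Put $W_I=f_I^\dagger f_I$. For cells $I$ of level $j$, define
\begin{equation}
P_j=\sum_I(f_If_I^\dagger)^{1/2},\qquad V_j=D^{-1/2}\,\mathrm{id}+\sum_{i=j}^JP_i,\qquad \Omega_I=f_I^\dagger V_j^{-1}f_I .
\end{equation}
Define $g_I$, $W'_I$, $V'_j$ and $\Omega'_I$ in the same way from the vectors $g_y$. The operator $V_j$ is block diagonal with respect to the cells of level $j$, and $\|P_j\|_2^2=\sum_I\Tr W_I\le1$.

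Inversion reverses the order of positive operators. The inequalities $V_j\ge V_{j+1}$ (for $j<J$), $V_j\ge P_j+D^{-1/2}$ and $V_j\ge D^{-1/2}$ therefore give, in turn,
\begin{equation}
\Omega_I\le\sum_{H\text{ child of }I}\Omega_H,\qquad \Omega_I\le W_I^{1/2},\qquad \Omega_I\le\sqrt D\,W_I .
\label{eq:Omega}
\end{equation}
The second of these implies $\sum_I\|\Omega_I\|_2^2\le1$ at each level.

Consider an operator $X=\sum_{I,I'}c_{II'}f_Ig_{I'}^\dagger$ with scalar coefficients and cells of level $j$. There are projectors $\Pi,\Pi'$ of rank at most $D$ with $\|X\|_{(D)}=\|\Pi X\Pi'\|_1$. We have $\|\Pi V_j^{1/2}\|_4^2=\|\Pi V_j\Pi\|_2\le J+2$, and likewise for $V'_j$. H\"older's inequality with exponents $4,2,4$ gives
\begin{equation}
\|X\|_{(D)}\le(J+2)\,\big\|V_j^{-1/2}X\,V_j'^{-1/2}\big\|_2=(J+2)\Big(\sum_{I,I'}|c_{II'}|^2\Tr\Omega_I\Omega'_{I'}\Big)^{1/2}.
\label{eq:holder}
\end{equation}
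We are thus led to the sums over cells of level $j$
\begin{equation}
S_j(t)=\sum_{|z_{II'}|\le t}\Tr\Omega_I\Omega'_{I'},\qquad X_j=r_j^{-2N}S_j(8r_j),\qquad Y_j=r_{j-1}^{-2N}S_j(10r_{j-1}).
\end{equation}

\medskip\noindent\emph{Step 3: splitting the kernel.} Every pair $(x,y)$ has $|z_0|\le8r_0$. For $1\le j\le J$, let $E_j$ be the set of pairs for which $j$ is the first level with $|z_j|>8r_j$. Let $E_\infty$ be the set of remaining pairs. The set $E_j$ is a union of products of level-$j$ cells, and on it $8r_j<|z_j|\le10r_{j-1}$. The binomial series gives
\begin{equation}
1_{E_j}K=\sum_{m\ge0}\binom{-N}{m}(z-z_j)^m\,\big(1_{E_j}z_j^{-N-m}R\big).
\end{equation}
Up to multiplication by diagonal unitaries, the last factor has the form treated in \eqref{eq:holder}, with coefficients of modulus at most $(8r_j)^{-N-m}$. Using (F3) and $\sum_m|\binom{-N}{m}|2^{-m}=2^N$, we obtain
\begin{equation}
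\|1_{E_j}K\|_{(D)}\le(J+2)(4r_j)^{-N}S_j(10r_{j-1})^{1/2}\le(J+2)L^N\,Y_j^{1/2}.
\label{eq:Ej}
\end{equation}
At the last level, $|z_J|\le8r_J$ implies $|z|\le12r_J$. Also $\Tr W_IW'_{I'}=\E[|R|^21_{I\times I'}]$. So \eqref{eq:near}, the third bound in \eqref{eq:Omega} and the choice of $J$ give
\begin{equation}
\|1_{E_\infty}K\|_{(D)}^2\le CDr_J^{p+2-2N}\le Cr_J^{-\omega},\qquad X_J\le CDr_J^{p+2-2N}\le Cr_J^{-\omega}.
\label{eq:top}
\end{equation}

\medskip\noindent\emph{Step 4: passing between scales.} We claim that for $1\le j\le J$
\begin{equation}
X_{j-1}\le Y_j\le C_0X_j+C_L\,r_j^{-\omega},
\label{eq:rec}
\end{equation}
where $C_0\ge2$ does not depend on $L$. The first inequality follows from the first bound in \eqref{eq:Omega}, since passing to children changes $|z_{II'}|$ by at most $2r_{j-1}$.

For the second, let $B_I$ be the open ball of radius $r_j/2$ about the centre of the level-$j$ cell $I$. These balls are disjoint and have a common measure $v\ge cr_j^{2d-2}$. Put $F=v^{-1}\sum_I1_{B_I}\Omega_I$ and $G=v^{-1}\sum_I1_{B_I}\Omega'_I$, so that $\|F\|_{L^2}\|G\|_{L^2}\le1/v$. Let $\nu\ge0$ and $q$ be as in Lemma 2, and let $\mathcal M(t)=\E[\nu(u)\,1_{u\le t^2}]$. Moving two states inside their balls changes $|\ip\psi\phi|$ by at most $r_j$. Therefore
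\begin{equation}
S_j(10r_{j-1})\le\mathcal M(11Lr_j),\qquad \mathcal M(r_j)\le S_j(8r_j).
\end{equation}
Lemma 2 and the bounds on the density of $u$ give
\begin{equation}
\mathcal M(11Lr_j)\le C\int_0^{(11Lr_j)^2}|q|\,du+C_L\frac{r_j^{p+2}}{v},\qquad
\int_0^{r_j^2}|q|\,du\le C\mathcal M(r_j)+C\frac{r_j^{p+2}}{v}.
\end{equation}
The degree of $q$ is less than $N$. By equivalence of norms on such polynomials, the first integral is at most $CL^{2N}$ times the second. Hence
\[
S_j(10r_{j-1})\le C_0L^{2N}S_j(8r_j)+C_L\,r_j^{p+4-2d}.
\]
Multiplying by $r_{j-1}^{-2N}$ proves \eqref{eq:rec}.

Iterating \eqref{eq:rec} downward from \eqref{eq:top} gives $Y_j\le C_LC_0^Jr_J^{-\omega}$ for all $j$. Summing \eqref{eq:Ej} and adding the contribution of $E_\infty$, we find
\begin{equation}
\|K\|_{(D)}\le C_L(J+2)^2C_0^{J/2}L^{J\omega/2}.
\end{equation}
Here $L^J\le LD^{1/(2d-2)}$, so the last factor is at most $C_LD^{1/(2\beta)}$. Since $C_0$ does not depend on $L$, the factor $(J+2)^2C_0^{J/2}$ is at most a constant times an arbitrarily small power of $D$ once $L$ is large. Restoring the factor $2\eta$ completes the proof of the proposition, and of Theorem 2. \hfill$\square$

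\section{Conclusion and summary}
\label{sec:concl}

Implicit information can assist universal cloning to any nonzero error, but the ancilla must grow as a power of the inverse error. For $d\le2N+2$ we found this power exactly. For one original the exponents are as follows.
\begin{center}
\begin{tabular}{l|c|c|c|c}
dimension $d$ & $2$ & $3$ & $4$ & $d\ge5$\\ \hline
exponent of $D_{\min}$ & $1$ & $4/3$ & $3/2$ & between $\frac{d-1}{d-2}$ and $2-\frac2d$
\end{tabular}
\end{center}
In every fixed dimension, fewer than $2\log_2(1/\eps)$ ancilla qubits therefore suffice once $\eps$ is small enough. Our ancilla has to be prepared with knowledge of the input, so it does not conflict with the no-cloning theorem.

Theorem 2 assumes nothing about the interaction, so relaxing atomic selection rules cannot evade it. If a $D$-level atom helps to clone an arbitrary photon polarization with error $\eps$, then the atom alone could have supplied the copy with error at most $C(D\eps^{0.99})^{1/5}$. At $\eps=0$, every finite adaptive ancilla that clones a subspace contains the copy, in line with \cite{Jozsa}.

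Two questions remain open. We have not determined the exponent for $d>2N+2$. The loss arises because the exponent $p$ in \eqref{eq:mu} cannot exceed $2N$. We have also treated only $\delta_0<1/2$. For one new qubit copy this is the whole range short of random guessing, but in higher dimensions a less informative ancilla may have to be larger.

\appendix

\section{Trace norm of the lattice matrix}
\label{app:lattice}

We prove Lemma 1. Fix $i$ and $\mathbf j$. As $j_0$ varies, $w_{ij}$ takes distinct values in $\frac12+\mathbb Z[\mathrm i]$, each of modulus at most $CQ^2$. The sum of $|w|^{-2}$ over all such points is at most $C\ell$. There are $Q^{2n}$ choices of $\mathbf j$, which gives the bound for rows. Columns are treated in the same way.

We bound the trace norm from below with a test matrix. For $\theta\in[0,1)^2$, let $\chi_\theta(g)=\exp[2\pi\mathrm i(\theta_1\operatorname{Re}g+\theta_2\operatorname{Im}g)]$ be the corresponding character of $\mathbb Z[\mathrm i]$. Let $H_\theta=[\chi_\theta(ab)]_{a,b\in\Lambda_Q}$. Bounding $\|H_\theta H_\theta^\dagger\|$ by its absolute row sums gives
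\begin{equation}
\|H_\theta\|^2\le\sum_{g\in\Lambda_Q-\Lambda_Q}\Big|\sum_{b\in\Lambda_Q}\chi_\theta(gb)\Big| .
\end{equation}
The term $g=0$ equals $Q^2$. For $g\ne0$ and uniform $\theta$, the character $b\mapsto\chi_\theta(gb)$ is again uniform. The inner sum is then a product of two independent Dirichlet kernels, and its mean modulus is at most $C\ell^2$. Hence $\int\|H_\theta\|^2d\theta\le CQ^2\ell^2$. Let $c_1>0$ be a small constant. By Markov's inequality, $\|H_\theta\|^2\le CQ^2\ell^3/c_1$ on a set $\Theta$ whose complement has measure at most $c_1/\ell$.

Put $t(g)=\int_\Theta\chi_\theta(g)\,d\theta$ and $Y_{ij}=t(w_{ij}-\frac12)$. If $i_0$ and $j_0$ are allowed to range over all Gaussian integers, the Fourier transform in this index turns $Y$ into multiplication by $1_\Theta(\theta)H_\theta^{\otimes n}$. Passing to a submatrix does not increase the norm, so
\begin{equation}
\|Y\|\le(CQ^2\ell^3/c_1)^{n/2}.
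\end{equation}

Let $m(g)$ be the number of pairs $(i,j)$ with $w_{ij}=\frac12+g$. Then $m(g)\le|\mathcal I|Q^{2n}$. The real and imaginary parts of $\mathbf i\cdot\mathbf j$ are at most $2dQ^2$ in modulus, which is half the side of $\Lambda_{4dQ^2}$. Hence $m(0)\ge|\mathcal I|Q^{2n}/4$. By Parseval's identity, $\sum_g|t(g)-1_{g=0}|^2\le c_1/\ell$. Also, the sum of $|\frac12+g|^{-2N}$ over the values with $m(g)>0$ is at most $C\ell$. The Cauchy--Schwarz inequality now gives
\begin{equation}
|\Tr Y^\dagger M|=\Big|\sum_gm(g)\,\overline{t(g)}\,(\tfrac12+g)^{-N}\Big|\ge|\mathcal I|Q^{2n}\Big(\frac{2^N}4-C\sqrt{c_1}\Big).
\end{equation}
Fix $c_1$ so that the bracket is at least $1/4$. Then $\|M\|_1\ge|\Tr Y^\dagger M|/\|Y\|\ge c|\mathcal I|Q^n\ell^{-3n/2}$. \hfill$\square$

\section{Group theoretic derivation of the overlap constraint}
\label{app:group}

We prove Lemma 2. Under $U(d)$, the square-integrable functions on pure states split into orthogonal irreducible subspaces labelled by $m=0,1,2,\dots$. On the $m$th subspace, averaging over all states at a fixed overlap $u$ acts as multiplication by the spherical function \cite{Helgason}
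\begin{equation}
Z_m(u)=\binom{m+d-2}{m}^{-1}P_m^{(d-2,0)}(2u-1),\qquad |Z_m(u)|\le1,
\end{equation}
where $P_m^{(a,b)}$ is the Jacobi polynomial. If $F_m$ and $G_m$ are the components of $F$ and $G$, then
\begin{equation}
\nu(u)=\sum_mZ_m(u)\langle F_m,G_m\rangle,\qquad \sum_m|\langle F_m,G_m\rangle|\le\|F\|_{L^2}\|G\|_{L^2}.
\label{eq:expand}
\end{equation}

We use two classical facts, for fixed $a,b\ge0$ (\cite{Szego}, Eqs.~(4.21.7) and (4.1.3), and Theorem 7.32.2):
\[
\frac{d}{dx}P_m^{(a,b)}=\frac{m+a+b+1}{2}\,P_{m-1}^{(a+1,b+1)},\qquad
\max_{-1\le x\le0}|P_m^{(a,b)}(x)|\le C_{a,b}(1+m)^b .
\]
With $\lambda=1+m$, they give
\begin{equation}
|Z_m^{(j)}(u)|\le C_j\,\lambda^{2j-(d-2)}\qquad(0\le u\le\tfrac12).
\label{eq:deriv}
\end{equation}
Let $q_m$ consist of the terms of degree less than $p/2$ in the Taylor expansion of $Z_m$ at $0$. Suppose first that $u\le1/2$. If $\lambda^2u\le1$, Taylor's theorem and \eqref{eq:deriv} bound $|Z_m-q_m|$ by $C\lambda^{2-d}(\lambda^2u)^{\lceil p/2\rceil}$. If $\lambda^2u>1$, we bound $Z_m$ and each term of $q_m$ separately by \eqref{eq:deriv}. In both cases, since $p\le d-2$,
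\begin{equation}
|Z_m(u)-q_m(u)|\le C\lambda^{2-d}(\lambda^2u)^{p/2}\le Cu^{p/2}.
\end{equation}
The final bound also holds for $u>1/2$, because $|Z_m|\le1$ and the coefficients of $q_m$ are bounded uniformly in $m$. By \eqref{eq:expand}, the polynomial $q=\sum_mq_m\langle F_m,G_m\rangle$ has the required property. \hfill$\square$

\end{document}
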